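\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,dsfont,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\1}{\mathds{1}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\alp}{\boldsymbol{\alpha}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vk}{\varkappa}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\pscal}[1]{\left\langle #1\right\rangle}
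\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{The failure of Mittleman's principle for open shells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove the weak Mittleman conjecture, which identifies the Dirac-Fock ground state energy with a max-min over Dirac seas. For open-shell ions with a point nucleus of any subcritical charge, the two energies differ exactly at second order in the interaction. At full interaction strength and large speed of light, we show that the strong conjecture fails for every neutral atom or molecule with an odd number of electrons.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Dirac-Fock equations are a basic tool in the study of heavy atoms and of their compounds. Their energy is not bounded from below, so the electrons have to be kept out of a Dirac sea, and one has to decide which sea to use. The choice matters: for large atoms it already affects the Scott correction~\cite{HanSie-15}.

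In 1981, Mittleman~\cite{Mittleman-81} argued that the sea should itself be determined variationally. In the mathematical version of his idea~\cite{BBHS-99,BFHS-05}, one minimizes the Hartree-Fock energy of the electrons for a fixed sea, and then maximizes the result over the seas. A formal computation suggests that this gives the Dirac-Fock ground state. If true, this would derive Dirac-Fock theory from Quantum Electrodynamics without vacuum polarization.

Barbaroux, Esteban and S\'er\'e~\cite{BES-05} turned this expectation into a precise statement, their ``Conjecture~M''. It has two parts. The first, now called the \emph{weak Mittleman conjecture}, is that the max-min equals the Dirac-Fock ground state energy. The \emph{strong} conjecture adds that the max-min is attained by a Dirac-Fock solution together with its own sea. Both hold for closed shells and weak interaction~\cite{BES-05,HubSie-07}. The strong conjecture was shown to be false in~\cite{BES-05} for a radial nucleus with one electron outside closed shells, for weak interaction and large speed of light. This does not decide the weak conjecture, since another sea could do better than the self-consistent one. That is exactly what happens for one electron, where the strong conjecture is false and the weak one is true~\cite{BHS-06}.

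The weak conjecture was put forward again in the review~\cite[Sec.~4.5]{ELS-08} and in~\cite{Meng-24}. To our knowledge it has not been decided for any open-shell system with more than one electron. The best results are upper bounds on the discrepancy. Meng~\cite{Meng-24,Meng-25} proved that it is at most of second order in the interaction and of order $c^{-4}$ in the speed of light. Meng and Siedentop~\cite{MenSie-24} showed that, for heavy atoms, a large class of seas cannot raise the Scott term above its value in the Furry picture.

In this paper we prove that the weak conjecture is false. For a point nucleus of any subcritical charge and any $N\geq3$ which does not close a subshell, the discrepancy is bounded above \emph{and below} by the square of the interaction strength. The same holds for small smooth nuclei and for a large class of molecules. We also disprove the strong conjecture without assuming weak interaction, for all neutral systems whose Hartree-Fock ground state breaks a symmetry.

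The method comes from the derivation of the Scott correction by Fournais, Lewin and Triay~\cite{FLT-20}. They observed that replacing the self-consistent projection by a fixed one has an energy cost which is quadratic in the difference of the projections. They controlled that difference by means of a uniform gap estimate and of commutators with the potential. In~\cite{FLT-20} the cost is an error term. Here it is the main term: we show that it has a sign, and we bound it from below. As in~\cite{BES-05}, we apply this to the images of one ground state under the symmetries of the system. The main new point is that \emph{no single sea} is compatible with all these images.

Section~\ref{sec:results} contains the definitions and the two theorems. In Section~\ref{sec:cost} we estimate the cost of changing the sea. Section~\ref{sec:weak} reduces the first theorem to a property of the linear Dirac operator, which is proved for point nuclei in Section~\ref{sec:point}. The last section deals with the non-relativistic regime.

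\section{Main results}\label{sec:results}

\subsection{Mean-field operators and Dirac seas}

We take $\hbar=m=c=1$ and denote by $D_0=-i\alp\cdot\nabla+\beta$ the free Dirac operator on $\gH=L^2(\R^3,\C^4)$, in the standard representation. The nuclei are described by a non-negative measure $\nu$ of mass $\kappa>0$, and
$$\boxed{h:=D_0-\nu\ast\frac1{|x|}.}$$
We always assume that either $\kappa<1/2$, or $\nu=\kappa\delta_0$ with $\kappa<1$. In the second case $h$ is the distinguished self-adjoint extension. There is then a constant $c_0>0$ such that
\begin{equation}
c_0|D_0|\leq|h|\leq3|D_0|.
\label{eq:h}
\end{equation}
This follows from Hardy's inequality, with $c_0=1-2\kappa$, in the first case, and from~\cite{MorMul-17} in the second. The essential spectrum of $h$ is $\R\setminus(-1,1)$, and $h$ has infinitely many eigenvalues $\lambda_1\leq\lambda_2\leq\cdots$ in $(0,1)$, repeated according to multiplicity~\cite{ELS-21}.

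Let $X$ be the space of self-adjoint operators with $\norm{\gamma}_X:=\||D_0|^{1/2}\gamma|D_0|^{1/2}\|_{\gS^1}<\infty$, and let
$$\Gamma_N:=\{\gamma\in X:\ 0\leq\gamma\leq1,\ \tr\gamma\leq N\}.$$
With $\rho_\gamma(x)=\tr_{\C^4}\gamma(x,x)$, we set
$$(W_\gamma u)(x):=\int_{\R^3}\frac{\rho_\gamma(y)u(x)-\gamma(x,y)u(y)}{|x-y|}\,dy,\qquad \cW(\gamma):=\frac12\tr(W_\gamma\gamma).$$
We have $\cW(\gamma)\geq0$ for $\gamma\geq0$. The inequalities of Kato and Hardy give (see~\cite[Sec.~2.2]{Sere-23})
\begin{equation}
\norm{W_\gamma}\leq C\norm{\gamma}_X,\qquad \norm{W_\gamma|D_0|^{-1}}+\norm{|D_0|^{-\frac12}W_\gamma|D_0|^{-\frac12}}\leq C\norm{\gamma}_{\gS^1}.
\label{eq:W}
\end{equation}
For an interaction strength $\alpha>0$, the Dirac-Fock energy is
$$\boxed{\cE(\gamma):=\tr(h-1)\gamma+\alpha\cW(\gamma).}$$
Every $g\in X$ defines a mean-field operator and two spectral projections,
$$h_g:=h+\alpha W_g,\qquad P_g^+:=\1(h_g\geq0),\qquad P_g^-:=1-P_g^+.$$
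The range of $P_g^-$ is the Dirac sea generated by $g$. The choice $g=0$ is the Furry picture.

We will allow more general seas. For $0<\eps<1$, let $\cP_\eps$ be the set of orthogonal projections $P$ such that
$$\norm{P-P_0^+}\leq\eps\qquad\text{and}\qquad(1+P_0^+-P)^{-1}H^{1/2}\subset H^{1/2}.$$
The second condition only asks for some regularity. It holds if $P-P_0^+$ maps $\gH$ into $H^{1/2}$, or if it has norm less than one on $H^{1/2}$. By Lemma~\ref{lem:proj} below, $P_g^+\in\cP_\eps$ as soon as $\alpha\norm{g}_{\gS^1}\leq\eps/C$.

Finally, let $\cG$ be the compact group generated by the isometries of $\R^3$ which preserve $\nu$, acting on spinors, and by the time reversal $\mathcal Tu={\rm diag}(\sigma_2,\sigma_2)\overline u$. Each $S\in\cG$ commutes with $h$ and $\beta$. Writing $\gamma_S:=S\gamma S^{-1}$, we have $SW_\gamma S^{-1}=W_{\gamma_S}$ and $\cE(\gamma_S)=\cE(\gamma)$. Since $\mathcal T$ is anti-unitary and $\mathcal T^2=-1$, no projection of odd rank commutes with $\mathcal T$.

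\subsection{Two variational principles}

A state $\gamma\in\Gamma_N$ is called \emph{admissible} if $\gamma=P_\gamma^+\gamma$. Following~\cite{EstSer-01,Sere-23}, the Dirac-Fock ground state energy is
$$\boxed{E^{\rm DF}:=\inf\{\cE(\gamma):\ \gamma\in\Gamma_N\text{ admissible}\}.}$$
Mittleman's energy is
$$\boxed{E^{\rm Mit}:=\sup_{g\in\Gamma_N}e(P_g^+),\qquad e(P):=\inf\{\cE(\gamma):\ \gamma\in\Gamma_N,\ \gamma=P\gamma\}.}$$
The weak conjecture states that $E^{\rm DF}=E^{\rm Mit}$ for weak interaction and large speed of light. The strong one requires in addition that $e(P_\gamma^+)=\cE(\gamma)$ for a Dirac-Fock ground state $\gamma$.

To discuss the speed of light we use atomic units. For a fixed measure $\gn\geq0$ of mass $Z>0$, let
$$h^c:=-ic\,\alp\cdot\nabla+c^2\beta-\gn\ast|x|^{-1}.$$
After a dilation, the model with operator $h^c$ and interaction strength $\tau$ is $c^2$ times the previous one, with $\alpha=\tau/c$ and with a measure $\nu_c$ of mass $Z/c$. The physical interaction is $\tau=1$.

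\subsection{The gap for open shells}

Let us call
$$\mu:=\lambda_N,\qquad \Pi:=\1(0<h<\mu),\qquad F:=\ker(h-\mu)$$
the Fermi level, the core and the valence shell. We denote by $\Pi_F$ the projection on $F$. For $\alpha=0$, the pure ground states are the projections $p$ such that
\begin{equation}
\Pi\leq p\leq\Pi+\Pi_F,\qquad\tr p=N.
\label{eq:p}
\end{equation}
For a point nucleus, we say that $N$ \emph{closes a subshell} if one of these projections is invariant under rotations. The eigenspaces of $h$ are then made of one or two multiplets of dimension $2j+1$, and these values of $N$ are
$$2,\ 4,\ 6,\ 10,\ 12,\ 14,\ 18,\ 22,\ 28,\ 30,\ 32,\ 36,\ 40,\ 46,\ 52,\ 60,\ \dots$$
independently of $\kappa$. They are all even, and they have density zero.

\begin{theorem}[The weak conjecture is false]\label{thm:weak}
Let $N\geq3$. Assume that we are in one of the following situations.
\begin{itemize}
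\item[(a)] \emph{Point nucleus:} $\nu=\kappa\delta_0$ with $0<\kappa<1$, and $N$ does not close a subshell.
\item[(b)] \emph{Smooth nucleus:} $N$ is as in {\rm(a)}, $0<\kappa<1/2$ and $\nu=\kappa r_0^{-3}n(\cdot/r_0)$, where $n\in C_c^\infty(\R^3)$ is a radial probability density and $r_0$ is small enough.
\item[(c)] \emph{Molecule:} $N=2m-1$, the $m$th eigenvalue of $-\Delta/2-\gn\ast|x|^{-1}$ on $L^2(\R^3,\C)$ is simple, and $\nu=\nu_c$ with $c$ large enough.
\end{itemize}
Then there exist $\eps,\alpha_0,C>0$, depending on $\nu$ and $N$, such that
\begin{equation}
\boxed{\frac{\alpha^2}C\leq E^{\rm DF}-\sup_{P\in\cP_\eps}e(P)\leq E^{\rm DF}-E^{\rm Mit}\leq C\alpha^2}
\label{eq:main}
\end{equation}
for all $0<\alpha<\alpha_0$.
\end{theorem}

The simplest counterexample is thus a lithium-like ion. The new information in~\eqref{eq:main} is the lower bound, which shows that the power of $\alpha$ in Meng's estimate~\cite{Meng-24} is optimal. Since $\eps$ does not depend on $\alpha$, the conjecture cannot be repaired by using all the seas in a fixed neighborhood of the Furry one. In~(a), the limit $\alpha\to0$ is that of highly charged ions, with $Z=\kappa/\alpha$ and $N$ fixed.

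\begin{remark}[Other formulations]
Our trial states are projections, and the change of sea that we use preserves eigenvalues. The proof therefore applies without modification if $\gamma$ and $g$ are required to have trace $N$, or to be projections of rank $N$ as in~\cite{BES-05}. Allowing positrons in $e(P)$, as in~\cite{BFHS-05,Meng-24}, can only lower it and preserves the strict inequality. In~\cite{Meng-24} the supremum is written over $g\in X$. Some restriction on the size of the perturbation is needed for it to be meaningful (see~\cite[Sec.~2]{MenSie-24}), and~\eqref{eq:main} covers all $g$ with $\alpha\norm{g}_{\gS^1}\leq\eps/C$.
\end{remark}

\begin{remark}[The remaining cases]
For a point nucleus, the values $N=2,6,10,14,22,28,\dots$ fill an eigenspace of $h$. This is the closed-shell situation of~\cite{BES-05,HubSie-07}. The values $N=4,12,18,30,\dots$ fill exactly half of an eigenspace, because of the accidental degeneracy of the Coulomb problem. We do not decide these cases.
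\end{remark}

\subsection{Neutral atoms and molecules}

We now use atomic units with $\tau=1$, so that $h_g=h^c+W_g$ and $\cE(\gamma)=\tr(h^c-c^2)\gamma+\cW(\gamma)$. For $N<Z+1$ and $c$ large, Esteban and S\'er\'e~\cite{EstSer-01} constructed Dirac-Fock ground states $\gamma^c=\sum_{i=1}^N|u_i^c\rangle\langle u_i^c|$ with orthonormal $u_i^c$. They proved that, along subsequences as $c\to\infty$,
\begin{equation}
h_{\gamma^c}u_i^c=\epsilon_i^cu_i^c,\qquad\epsilon_i^c=c^2+O(1),\qquad u_i^c\to u_i=\begin{pmatrix}\varphi_i\\0\end{pmatrix}\text{ in }H^1,
\label{eq:ES}
\end{equation}
where $\gamma=\sum_i|u_i\rangle\langle u_i|$ minimizes the non-relativistic Hartree-Fock energy $\cE^{\rm HF}$.

\begin{theorem}[The strong conjecture at full interaction]\label{thm:strong}
Let $\gamma^c$ be a sequence satisfying~\eqref{eq:ES}, whose limit $\gamma$ is a Hartree-Fock minimizer. Assume that $\gamma_S\neq\gamma$ for some $S\in\cG$, which is automatic when $N$ is odd. Then there is a constant $C$ such that, for $c$ large enough,
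$$\boxed{e(P_g^+)\leq\cE(\gamma^c)-\frac1{Cc^4}}$$
for $g=\gamma^c$, and more generally for every average $g=\int_\cG\gamma^c_S\,d\gm(S)$, where $\gm$ is a probability measure on $\cG$.
\end{theorem}

The nuclear distribution is arbitrary here, and $N=Z$ is allowed. The averages include the spherical average of an open-shell atom and the average over a Kramers pair. The power $c^{-4}$ is the same as in the upper bounds of~\cite{Meng-24,Meng-25}. We make no claim about the supremum over all seas in this regime.

\section{The cost of changing the Dirac sea}\label{sec:cost}

In this section all constants depend only on $c_0$ in~\eqref{eq:h}. We first adapt some estimates of~\cite{FLT-20} to operators with an exchange term.

\begin{lemma}[Differences of projections]\label{lem:proj}
If $g,g'\in X$ and if $\alpha\norm{g}_{\gS^1}$ and $\alpha\norm{g'}_{\gS^1}$ are small enough, then
\begin{gather}
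C^{-1}|D_0|\leq|h_g|\leq C|D_0|,\label{eq:gap}\\
\norm{P_g^+-P_{g'}^+}\leq C\alpha\norm{g-g'}_{\gS^1},\qquad\norm{|D_0|^{\frac12}(P_g^+-P_{g'}^+)}\leq C\alpha\norm{g-g'}_X.\label{eq:diff}
\end{gather}
\end{lemma}

\begin{proof}
The operator $W_g$ is bounded, so $h_g$ is self-adjoint on the domain of $h$. Hardy's inequality and~\eqref{eq:W} give $\norm{h_gu}\leq C\norm{D_0u}$ on $H^1$, which implies the upper bound in~\eqref{eq:gap}. In the sense of forms,
$$h_g=|h|^{\frac12}\Big(\sgn(h)+\alpha|h|^{-\frac12}W_g|h|^{-\frac12}\Big)|h|^{\frac12},$$
and the middle factor has an inverse of norm at most $2$. Hence $h_g$ is invertible and $\||D_0|^{1/2}h_g^{-1}|D_0|^{1/2}\|\leq C$. As in~\cite[Sec.~3]{FLT-20}, the lower bound follows from
$$|D_0|^{\frac12}|h_g|^{-\frac12}=\Big(|D_0|^{\frac12}h_g^{-1}|D_0|^{\frac12}\Big)\Big(|D_0|^{-\frac12}|h_g|^{\frac12}\Big)\sgn(h_g).$$
Next, we have
$$P_g^+-P_{g'}^+=-\frac\alpha{2\pi}\int_\R\frac1{h_g+it}W_{g-g'}\frac1{h_{g'}+it}\,dt$$
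and $\int_\R\||h_g|^{1/2}(h_g+it)^{-1}u\|^2dt=\pi\norm{u}^2$. By the Cauchy-Schwarz inequality,
$$\norm{|h_g|^a(P_g^+-P_{g'}^+)}\leq\frac\alpha2\norm{|h_g|^{a-\frac12}W_{g-g'}|h_{g'}|^{-\frac12}}$$
for $a=0$ and $a=1/2$. We conclude using~\eqref{eq:W} and~\eqref{eq:gap}.
\end{proof}

The next result is a signed version of the quadratic estimate in~\cite[Sec.~5.1]{FLT-20}. It does not require $\gamma$ to solve any equation.

\begin{proposition}[Changing the sea lowers the energy]\label{prop:cost}
Let $\gamma\in\Gamma_N$ be admissible, with $\alpha\norm{\gamma}_X$ small enough, and let $P\in\cP_{1/4}$. There exists $\gamma'=P\gamma'\in\Gamma_N$, with the same eigenvalues as $\gamma$, such that
$$\cE(\gamma')\leq\cE(\gamma)-C^{-1}\tr\big((1-P)\gamma\big).$$
\end{proposition}

\begin{proof}
Write $P^\pm=P_\gamma^\pm$. By~\eqref{eq:diff} we may assume that $\norm{P-P^+}\leq1/2$.

\subsubsection*{$\bullet$ The range of $P$ as a graph}
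For $u\in\Ran P^+$, let $v=(1+P^+-P)^{-1}u$. Applying $P^-$ to the equation for $v$ gives $P^-(1-P)v=0$. Since $\norm{P-P^+}<1$, this implies $(1-P)v=0$, and then $P^+v=u$. Thus $v=u+Au\in\Ran P$, where $Au:=P^-v=(P-P^+)v$. It follows that
$$\norm{Au}^2\leq\norm{u}^2/3,\qquad\norm{(1-P)u}=\norm{(1-P)Au}\leq\norm{Au}.$$
If $u\in H^{1/2}$, then $(1+P_0^+-P)v=u+(P_0^+-P^+)v$ is in $H^{1/2}$ by~\eqref{eq:diff}, hence so is $v$. By the closed graph theorem, $A$ is bounded for the $H^{1/2}$ norm.

\subsubsection*{$\bullet$ The new state}
We write $\gamma=\int_0^1p_t\,dt$ with $p_t=\1(\gamma>t)$. Let $p_t'$ be the orthogonal projection on $(1+A)\Ran p_t$, and let $\gamma'=\int_0^1p_t'\,dt$. The $p_t'$ are nested and have the same finite ranks as the $p_t$. Hence $\gamma'$ has the same eigenvalues as $\gamma$, and $\gamma'=P\gamma'\in\Gamma_N$.

For each $t$, choose an orthonormal basis $(u_i)$ of $\Ran p_t$ such that the $Au_i$ are orthogonal. Then $u_i'=(1+\norm{Au_i}^2)^{-1/2}(u_i+Au_i)$ is an orthonormal basis of $\Ran p_t'$, and $\norm{u_i'-u_i}\leq\norm{Au_i}$. Since $u_i\in\Ran P^+$ and $Au_i\in\Ran P^-$,
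$$\pscal{u_i',h_\gamma u_i'}\leq\pscal{u_i,h_\gamma u_i}-\frac34\pscal{Au_i,|h_\gamma|Au_i}.$$
With $Q=\gamma'-\gamma$ and $a=\int_0^1\sum_i\pscal{Au_i,|h_\gamma|Au_i}dt$, we get $\tr(h_\gamma-1)Q\leq-3a/4$.

\subsubsection*{$\bullet$ The interaction}
By the H\"older and Sobolev inequalities,
$$\norm{|u_i'|^2-|u_i|^2}_{L^{6/5}}\leq\norm{Au_i}\big(\norm{u_i}_{L^3}+\norm{u_i'}_{L^3}\big)\leq C\norm{Au_i}_{H^{1/2}}\norm{u_i}_{H^{1/2}},$$
where we used $\norm{Au_i}\leq\min(1,\norm{Au_i}_{H^{1/2}})$. Summing and using~\eqref{eq:gap}, we find $\norm{\rho_Q}_{L^{6/5}}^2\leq Ca\norm{\gamma}_X$. The exchange part of $\cW(Q)$ is non-positive, so $\cW(Q)\leq Ca\norm{\gamma}_X$ by the Hardy-Littlewood-Sobolev inequality. Therefore
$$\cE(\gamma')-\cE(\gamma)=\tr(h_\gamma-1)Q+\alpha\cW(Q)\leq-a/2.$$
Finally, $a\geq C^{-1}\int_0^1\sum_i\norm{Au_i}^2dt\geq C^{-1}\tr((1-P)\gamma)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:weak}}\label{sec:weak}

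In this section $\nu$ and $N$ are fixed, and constants may depend on them. We prove the following criterion. Its assumptions are verified in Section~\ref{sec:point} for (a) and (b), and in Section~\ref{sec:NR} for (c).

\begin{proposition}[Reduction to the linear problem]\label{prop:criterion}
The conclusion of Theorem~\ref{thm:weak} holds under the two conditions:
\begin{itemize}
\item[(A)] no projection satisfying~\eqref{eq:p} commutes with all the elements of $\cG$;
\item[(B)] if $\delta$ is a self-adjoint operator on $F$ with $\tr\delta=0$ and $P_0^-W_\delta\Pi=0$, then $\delta=0$.
\end{itemize}
\end{proposition}

\subsection{States of low energy}

Let $\mathcal C$ be the compact convex set of all self-adjoint operators satisfying~\eqref{eq:p}, and
$$E_0:=\sum_{i=1}^N(\lambda_i-1)<0,\qquad E_1:=\min_{\mathcal C}\cW.$$
The set $\cM$ of minimizers for $E_1$ consists of projections, by the argument of Lieb and Bach~\cite{Lieb-81,Bach-92}. Indeed, a state of trace $N$ which is not a projection has two orthonormal eigenvectors $u,v$ with eigenvalues in $(0,1)$. The energy is strictly concave in the direction $|u\rangle\langle u|-|v\rangle\langle v|$, because
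\begin{equation}
\cW\big(|u\rangle\langle u|-|v\rangle\langle v|\big)=-\frac12\iint\frac{|u(x)\otimes v(y)-v(x)\otimes u(y)|^2}{|x-y|}\,dx\,dy<0.
\label{eq:Bach}
\end{equation}

\begin{lemma}[A priori estimates]\label{lem:apriori}
Let $\Lambda>0$. Assume that $\norm{g}_X\leq\Lambda$, that $\gamma=P_g^+\gamma\in\Gamma_N$ and that $\cE(\gamma)\leq E_0+\alpha E_1+\Lambda\alpha^2$. Then, for $\alpha$ small enough,
$$\cE(\gamma)\geq E_0+\alpha E_1-C\alpha^2,\qquad\norm{(1-\gamma)\Pi}\leq C\alpha,\qquad{\rm dist}_X(\gamma,\cM)=o(1)$$
as $\alpha\to0$, uniformly in $g$ and $\gamma$.
\end{lemma}

\begin{proof}
Since $P_0^-\gamma=(P_0^--P_g^-)\gamma$, Lemma~\ref{lem:proj} gives $\tr(|h|P_0^-\gamma P_0^-)\leq C\alpha^2$. With $\Pi_v=\1(h>\mu)$, we have
$$\tr(h-1)\gamma=E_0+T-\tr\big(|h-\mu|P_0^-\gamma P_0^-\big)\geq E_0+T-C\alpha^2,$$
where
$$T:=\tr\big(|h-\mu|\Pi(1-\gamma)\Pi\big)+\tr\big(|h-\mu|\Pi_v\gamma\Pi_v\big)+(1-\mu)(N-\tr\gamma)$$
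is a sum of non-negative terms. From $\cW(\gamma)\geq0$ we get $T\leq C\alpha$. Let $t=(T+\alpha^2)^{1/2}$. As $|h-\mu|\geq|h|/C$ on $F^\perp$, we have
$$\norm{(1-\gamma)\Pi}\leq Ct,\qquad\norm{|h|^{\frac12}(\Pi_v+P_0^-)\gamma^{\frac12}}_{\gS^2}\leq Ct,\qquad N-\tr\gamma\leq Ct.$$
The Cauchy-Schwarz inequality then shows that $\norm{\gamma-\Pi-\Pi_F\gamma\Pi_F}_X\leq Ct$. After adjusting the trace on $F$, we find $q\in\mathcal C$ with $\norm{\gamma-q}_X\leq Ct$. Thus
$$\Lambda\alpha^2\geq\cE(\gamma)-E_0-\alpha E_1\geq t^2-C\alpha t-C\alpha^2+\alpha\big(\cW(q)-E_1\big).$$
This implies the lower bound on $\cE(\gamma)$, as well as $t\leq C\alpha$ and $\cW(q)\leq E_1+C\alpha$. By compactness of $\mathcal C$, the distance from $q$ to $\cM$ tends to zero.
\end{proof}

\subsection{Upper bound}

We construct an admissible trial state by a fixed point argument, a simple substitute for S\'er\'e's retraction~\cite{Sere-23}. Fix $p\in\cM$ and let
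$$\Theta(g):=P_g^+p\,(pP_g^+p)^{-1}pP_g^+$$
be the orthogonal projection on $P_g^+\Ran p$, the inverse being taken on $\Ran p$. By~\eqref{eq:diff}, $\Theta$ is Lipschitz with constant $C\alpha$ on the ball $\{\norm{g}_X\leq\norm{p}_X+1\}$, and $\Theta(0)=p$. For small $\alpha$ it has a fixed point $\gamma$. This is an admissible projection of rank $N$, and $Q=\gamma-p$ satisfies $\norm{Q}_X\leq C\alpha$. Since $\gamma$ and $p$ are projections and $p$ commutes with $h$, we have $\tr(hQ)=\tr(h(1-2p)Q^2)=O(\alpha^2)$. Hence
\begin{equation}
E^{\rm DF}\leq E_0+\alpha E_1+C\alpha^2.
\label{eq:upper}
\end{equation}
On the other hand, Lemma~\ref{lem:apriori} gives $E^{\rm Mit}\geq e(P_p^+)\geq E_0+\alpha E_1-C\alpha^2$. This proves the last inequality in~\eqref{eq:main}. The middle one holds because $P_g^+\in\cP_\eps$ for all $g\in\Gamma_N$, when $\alpha$ is small.

\subsection{Lower bound}

For an admissible $\gamma$, the estimates~\eqref{eq:W} and~\eqref{eq:gap} give
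$$\cE(\gamma)=\tr(|h_\gamma|-1)\gamma-\alpha\cW(\gamma)\geq(C^{-1}-C\alpha N)\norm{\gamma}_X-N.$$
In particular $E^{\rm DF}$ is finite. Choose an admissible $\gamma$ with $\cE(\gamma)\leq E^{\rm DF}+\alpha^3$. Then $\norm{\gamma}_X\leq C$, and by~\eqref{eq:upper} we can apply Lemma~\ref{lem:apriori} with $g=\gamma$. There is $p\in\cM$ with $\norm{\gamma-p}_X=o(1)$, and $\norm{(1-\gamma)\Pi}\leq C_1\alpha$. The same holds for $\gamma_S$ and $p_S$, for every $S\in\cG$.

\subsubsection*{$\bullet$ The negative part of a core orbital}
Let $\psi\in\Ran\Pi$ be a normalized eigenfunction, $h\psi=\lambda\psi$. Since $P_\gamma^+$ commutes with $h+\alpha W_\gamma$,
$$(\lambda-h)P_0^-P_\gamma^+\psi=\alpha P_0^-\big(W_\gamma P_\gamma^+-P_\gamma^+W_\gamma\big)\psi=\alpha P_0^-W_\gamma\psi+O(\alpha^2).$$
In addition, $P_0^-\gamma\psi=P_0^-P_\gamma^+\psi-P_0^-P_\gamma^+(1-\gamma)\psi$, and the last term is $O(\alpha^2)$. Therefore
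\begin{equation}
P_0^-\gamma\psi=\alpha(\lambda-h)^{-1}P_0^-W_p\psi+o(\alpha),
\label{eq:negative}
\end{equation}
and similarly for $\gamma_S$.

\subsubsection*{$\bullet$ No sea fits all the $\gamma_S$}
Let $(\psi,\lambda)$ run over a fixed orthonormal basis of eigenfunctions of $\Ran\Pi$. The operator $p-p_S$ acts on $F$ and is traceless. By (A), (B) and the compactness of $\cM$,
$$m_0:=\min_{p\in\cM}\ \max_{S\in\cG}\ \max_{\psi}\norm{(\lambda-h)^{-1}P_0^-W_{p-p_S}\psi}>0.$$
For our $p$, choose $S$ and $\psi$ attaining the maximum, and let $w=(\gamma-\gamma_S)\psi$. We have
$$\norm{w}\leq2C_1\alpha,\qquad\norm{P_0^-w}\geq\big(m_0-o(1)\big)\alpha,$$
by~\eqref{eq:negative}. Take $\eps=\min(1/4,m_0/(8C_1))$. For $\alpha$ small and every $P\in\cP_\eps$,
$$\norm{(1-P)w}\geq\norm{P_0^-w}-\eps\norm{w}\geq m_0\alpha/2.$$
Thus one of the two states $\tilde\gamma\in\{\gamma,\gamma_S\}$ satisfies
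$$\tr\big((1-P)\tilde\gamma\big)\geq\norm{(1-P)\tilde\gamma\psi}^2\geq m_0^2\alpha^2/16.$$
Proposition~\ref{prop:cost} applied to $\tilde\gamma$ gives $e(P)\leq E^{\rm DF}+\alpha^3-\alpha^2/C$, uniformly in $P\in\cP_\eps$. This proves Proposition~\ref{prop:criterion}.\qed

\section{The valence shell of a point nucleus}\label{sec:point}

In case (a), condition (A) holds by assumption. Condition (B) is a consequence of the following result.

\begin{proposition}[The sea determines the valence state]\label{prop:point}
Let $h=D_0-\kappa/|x|$ with $0<\kappa<1$, and let $F$ be the eigenspace of an eigenvalue $\mu>\lambda_1$. If $\delta$ is a traceless self-adjoint operator on $F$ such that $P_0^-W_\delta\psi=0$ for all $\psi\in\ker(h-\lambda_1)$, then $\delta=0$.
\end{proposition}

The function $W_\delta\psi$ can be very close to the positive spectral subspace, so a soft estimate will not suffice. We use instead that functions of positive energy have a constrained behavior at infinity. This is in the spirit of the anti-locality of $\sqrt{1-\Delta}$, see~\cite{SegGoo-65}.

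\subsection{Partial waves}

We recall some facts from~\cite[Sec.~4.6 and~7.4]{Thaller}. Write $x=r\omega$, $\sigma_\omega=\sigma\cdot\omega$ and $L=-ix\times\nabla$. The spherical spinors $\Omega_{\vk m}$, with $\vk\in\mathbb Z\setminus\{0\}$, $j=|\vk|-1/2$ and $m=-j,\dots,j$, form an orthonormal basis of $L^2(S^2,\C^2)$. Their components are spherical harmonics of degree $\ell=\vk$ for $\vk>0$, and $\ell=-\vk-1$ for $\vk<0$. They satisfy
$$\sigma\cdot L\,\Omega_{\vk m}=-(\vk+1)\Omega_{\vk m},\qquad\Omega_{-\vk m}=-\sigma_\omega\Omega_{\vk m}.$$
At the north pole, $\Omega_{\vk m}$ vanishes unless $m=\pm1/2$, in which case it is a nonzero eigenvector of $\sigma_3$ with eigenvalue $\pm1$.

For a radial function $y=(u,v)$, let
$$[y,\Omega](x):=\frac1r\begin{pmatrix}u(r)\Omega(\omega)\\-iv(r)\sigma_\omega\Omega(\omega)\end{pmatrix}.$$
The equation $(h-E)[y,\Omega_{\vk m}]=0$ reads
\begin{equation}
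y'=\Big(A_E+\frac Br\Big)y,\qquad A_E=\begin{pmatrix}0&1+E\\1-E&0\end{pmatrix},\quad B=\begin{pmatrix}-\vk&\kappa\\-\kappa&\vk\end{pmatrix}.
\label{eq:ODE}
\end{equation}
Let $s_\vk=\sqrt{\vk^2-\kappa^2}$ and $\theta_\vk=\kappa/(|\vk|+s_\vk)$, and write $s=s_1$, $\theta=\theta_1$. We have $Bw=s_\vk w$, where $w=(1,-\theta_\vk)$ for $\vk<0$ and $w=(\theta_\vk,1)$ for $\vk>0$. The regular solution $z_E(r)=r^{s_\vk}(w+O(r))$ of~\eqref{eq:ODE} is an entire function of $E$. The function $\Psi_E=[z_E,\Omega_{\vk m}]$ belongs locally to the domain of $h$.

For $|E|<1$, let $k_E=\sqrt{1-E^2}$ and $e_E^\pm=(\sqrt{1+E},\pm\sqrt{1-E})$, so that $A_Ee_E^\pm=\pm k_Ee_E^\pm$. By Levinson's theorem~\cite{Eastham}, $z_E$ is bounded at infinity for $E<-1$, and
\begin{equation}
z_E(r)=r^{-\kappa E/k_E}e^{k_Er}\big(c_Ee_E^++o(1)\big)\qquad\text{as }r\to\infty,
\label{eq:Levinson}
\end{equation}
locally uniformly for $E\in(-1,0]$. The coefficient $c_E$ is continuous. It does not vanish, because $h$ has no eigenvalue in $(-1,0]$.

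The lowest eigenvalue is $\lambda_1=s$, with eigenfunctions
$$\psi_\xi=[y_0,\xi],\qquad y_0(r)=r^se^{-\kappa r}(1,-\theta),\qquad\xi\in\C^2.$$
The eigenvalue $\mu$ has quantum numbers $n\geq2$ and $j\leq n-1/2$. The space $F$ is the sum of one or two blocks $F_\vk$ with $|\vk|=j+1/2$ and $\ell\leq n-1$. Two different blocks have opposite parities. Each has an orthonormal basis $\phi_{\vk m}=[y_\vk,\Omega_{\vk m}]$, where $y_\vk=(u_\vk,v_\vk)$ is real and
\begin{equation}
y_\vk(r)=r^\eta e^{-kr}\big(a_\vk e_\mu^-+o(1)\big),\qquad a_\vk\neq0.
\label{eq:tail}
\end{equation}
Here
$$k:=k_\mu<\kappa,\qquad\eta:=\frac{\kappa\mu}k=n-|\vk|+s_\vk>n-1,\qquad\mu=\frac\eta{\sqrt{\eta^2+\kappa^2}}.$$

\subsection{Functions of positive energy at infinity}

For real $E$ and a given channel $(\vk,m)$, we set $\widehat f(E)=\int_{\R^3}\Psi_E^\dagger f$ whenever the integral converges. For $0<K\leq1$, let $E_K=-\sqrt{1-K^2}$.

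\begin{lemma}[Vanishing of the transform]\label{lem:vanish}
Let $f\in\gH$ and $K>0$. Assume that $P_0^-f=0$ and that $f(x)=O(e^{-K'|x|})$ at infinity for every $K'<K$. Then, in every channel, $\widehat f$ vanishes on $(-\infty,E_K)$ if $K\leq1$, and on $\R$ if $K>1$.
\end{lemma}

\begin{proof}
Let $E<-1$ and let $\chi_R=\chi(\cdot/R)$ be a smooth cut-off. Since $z_E$ is bounded,
$$\norm{P_0^+\chi_R\Psi_E}\leq\norm{(h-E)\chi_R\Psi_E}=\norm{|\nabla\chi_R|\Psi_E}=O(R^{-\frac12}).$$
Hence $\widehat f(E)=\lim_R\pscal{P_0^+\chi_R\Psi_E,f}=0$.

Now let $E_*$ be real. The largest real part of an eigenvalue of $A_{E_*}$ is $k_*=(1-E_*^2)_+^{1/2}$. Given $\eps>0$, Gr\"onwall's inequality in a norm adapted to $A_{E_*}$ gives $|z_E(r)|\leq Ce^{(k_*+\eps)r}$ for all complex $E$ close to $E_*$. Thus $\widehat f$ is real-analytic near every $E_*$ such that $k_*<K$, and the result follows.
\end{proof}

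\begin{lemma}[Constraint on the tail]\label{lem:tail}
Let $0<K\leq1$ and $a+\kappa|E_K|/K\geq-1$. Let $G$ be locally bounded outside the origin, with $G(x)=O(r^{s-2})$ as $r\to0$ and
$$G(r\omega)=r^{a-1}e^{-Kr}\big(G_\infty(\omega)+o(1)\big)$$
uniformly as $r\to\infty$, where $G_\infty=(G_1,G_2)$ is continuous with values in $\C^2\times\C^2$. If $\widehat G(E)$ stays bounded as $E\uparrow E_K$ in every channel, then
$$\sqrt{1+E_K}\;G_1+i\sqrt{1-E_K}\;\sigma_\omega G_2=0.$$
\end{lemma}

\begin{proof}
For $E<E_K$ close to $E_K$, we have $k_E<K$ and $a-\kappa E/k_E\geq-1$. Therefore
$$I(E):=\int_1^\infty r^{a-\kappa E/k_E}e^{-(K-k_E)r}\,dr\longrightarrow\infty\qquad\text{as }E\uparrow E_K.$$
Bounded regions give bounded contributions to $\widehat G(E)$ and to $I(E)$. By~\eqref{eq:Levinson},
$$0=\lim_{E\uparrow E_K}\frac{\widehat G(E)}{I(E)}=c_{E_K}\int_{S^2}\Omega_{\vk m}^\dagger\Big(\sqrt{1+E_K}\;G_1+i\sqrt{1-E_K}\;\sigma_\omega G_2\Big).$$
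We conclude since $c_{E_K}\neq0$ and the $\Omega_{\vk m}$ form a basis.
\end{proof}

\subsection{Multipole moments}

We have $\phi_{\vk m}^\dagger\psi_\xi=r^{-2}(y_\vk\cdot y_0)\,\Omega_{\vk m}^\dagger\xi$, and $\Omega_{\vk m}^\dagger\xi$ is a spherical harmonic of degree $\ell$. By the multipole expansion,
\begin{equation}
U_{\vk m}:=(\phi_{\vk m}^\dagger\psi_\xi)\ast\frac1{|x|}=\frac{4\pi M_\vk}{2\ell+1}\,\frac{\Omega_{\vk m}^\dagger\xi}{r^{\ell+1}}+O(e^{-\kappa r})
\label{eq:multipole}
\end{equation}
at infinity, and this may be differentiated once. Here
$$M_\vk=\int_0^\infty r^{\ell+s}e^{-\kappa r}(u_\vk-\theta v_\vk)\,dr.$$
Orthogonality to the ground state gives $M_{-1}=0$.

\begin{lemma}\label{lem:moment}
If $\ell\geq1$, then $M_\vk\neq0$.
\end{lemma}

\begin{proof}
We use the classical solution of~\eqref{eq:ODE} by Laplace transform. For $\tau>k$, let $\cY(\tau)=\int_0^\infty r^{s_\vk-1}e^{-\tau r}y_\vk(r)\,dr$. An integration by parts gives
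$$-(\tau-A_\mu)\cY'=(s_\vk+B)\cY.$$
The matrix $s_\vk+B$ has rank one and range $\R w$, so $(s_\vk+B)\cY=\vartheta w$ for a scalar function $\vartheta\not\equiv0$. Since $A_\mu^2=k^2$,
$$-\cY'=\zeta_0\,(\tau+A_\mu)w,\qquad\zeta_0:=\frac\vartheta{\tau^2-k^2}.$$
We apply $s_\vk+B$ and use that $(s_\vk+B)A_\mu w=\tr(BA_\mu)w=-2\kappa\mu w$. This gives $-\vartheta'=(2s_\vk\tau-2\kappa\mu)\zeta_0$, that is,
$$\zeta_0'=-\frac{2(s_\vk+1)\tau-2\kappa\mu}{\tau^2-k^2}\,\zeta_0.$$
After changing the sign of $y_\vk$ if necessary, we have $\zeta_0>0$ and $\zeta_0'<0$ on $[\kappa,\infty)$. Let
$$\zeta(\tau):=\int_0^\infty r^{s_\vk}e^{-\tau r}(u_\vk-\theta v_\vk)\,dr=\zeta_0(\tau)\,(1,-\theta)\cdot(\tau+A_\mu)w.$$
The integral $M_\vk$ differs from $\zeta(\kappa)$ by the factor $r^b$, where $b=\ell+s-s_\vk$.

\subsubsection*{$\bullet$ Case $\vk\leq-2$}
Here $b=-\kappa(\theta-\theta_\vk)\in(-1,0)$, so that
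$$M_\vk=\frac1{\Gamma(-b)}\int_0^\infty t^{-b-1}\zeta(\kappa+t)\,dt.$$
We have $\zeta/\zeta_0=\tau(1+\theta\theta_\vk)-(1+\mu)\theta_\vk-(1-\mu)\theta$. This is positive for $\tau\geq\kappa$, because $\theta_\vk<\kappa/(2+\sqrt3)$, $\theta<\kappa$ and $\mu>\sqrt3/2$. Hence $M_\vk>0$.

\subsubsection*{$\bullet$ Case $\vk\geq1$}
Here $b=1-\kappa(\theta-\theta_\vk)\in(0,1]$ and $\zeta/\zeta_0=c_1-c_2(\tau-\kappa)$, with
$$c_2=\theta-\theta_\vk\geq0,\qquad c_1=1+\mu-(1-\mu)\theta\theta_\vk-\kappa c_2>2\mu-1>0.$$
If $\vk=1$, then $b=1$, $c_2=0$ and $M_\vk=-c_1\zeta_0'(\kappa)>0$. If $\vk\geq2$, then $b<1$ and
$$M_\vk=\frac b{\Gamma(1-b)}\int_0^\infty\frac{\zeta(\kappa)-\zeta(\kappa+t)}{t^{1+b}}\,dt.$$
The numerator equals $c_1(\zeta_0(\kappa)-\zeta_0(\kappa+t))+c_2t\zeta_0(\kappa+t)$, which is positive.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:point}}

Let $\cK$ be the complex vector space of all operators $\delta$ on $F$ such that $P_0^-W_\delta\psi_\xi=0$ for every $\xi$. It is invariant under rotations and parity. We claim that
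\begin{equation}
\text{every $\delta\in\cK$ vanishes on the blocks $F_\vk$ with $\ell\geq1$.}
\label{eq:claim}
\end{equation}
Assume that this fails for some $\delta$, which we may take even or odd under parity. Let $F_\vk$ be the block with the smallest $\ell\geq1$ on which $\delta\neq0$. By parity, $\delta$ maps it into a single block $F_{\vk'}$. Let $d\neq0$ be the matrix $d_{m'm}=\pscal{\phi_{\vk'm'},\delta\phi_{\vk m}}$.

\subsubsection*{$\bullet$ Inserting a commutator}
With $a,b$ labelling the basis of $F$, we have
$$W_\delta\psi_\xi=V\psi_\xi-\sum_{a,b}\delta_{ab}U_b\phi_a,\qquad V=\rho_\delta\ast|x|^{-1}\in L^\infty.$$
By Lemma~\ref{lem:vanish} with $K=k$, the transform of this function vanishes for $E<-\mu$. For $-1<E<-\mu$, the identity $(\mu-E)\Psi_E^\dagger\phi_a=-i\nabla\cdot(\Psi_E^\dagger\alp\phi_a)$ gives
$$(\mu-E)\int\Psi_E^\dagger U_b\phi_a=i\int\Psi_E^\dagger(\alp\cdot\nabla U_b)\phi_a.$$
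There is no boundary term at infinity since $k_E<k$. There is none at the origin since $U_b$ is bounded, $\nabla U_b=O(r^{-1})$, and $\Psi_E$ and $\phi_a$ are $O(r^{s-1})$. Thus
$$G:=\sum_{a,b}\delta_{ab}(\alp\cdot\nabla U_b)\phi_a\qquad\text{satisfies}\qquad\widehat G(E)=-i(\mu-E)\widehat{V\psi_\xi}(E).$$
The right side stays bounded as $E\uparrow-\mu$, because $\psi_\xi$ decays at the rate $\kappa>k$.

By~\eqref{eq:tail}, \eqref{eq:multipole} and Lemma~\ref{lem:moment}, $G$ behaves as in Lemma~\ref{lem:tail}, with $K=k$, $a=\eta-\ell-2$ and, up to a nonzero constant,
$$G_\infty=\sum_{m,m'}d_{m'm}\,\alp\cdot\mathbf b_m\begin{pmatrix}\sqrt{1+\mu}\;\Omega_{\vk'm'}\\i\sqrt{1-\mu}\;\sigma_\omega\Omega_{\vk'm'}\end{pmatrix},\qquad\mathbf b_m=r^{\ell+2}\nabla\frac{Y_m}{r^{\ell+1}},$$
where $Y_m=\Omega_{\vk m}^\dagger\xi$. Indeed, if $\delta$ does not vanish on the other block, then that block has either a larger $\ell$, or $\ell=0$ and an exponentially small potential. We have $a+\kappa\mu/k=2\eta-\ell-2\geq-1$, since $\eta>n-1\geq\ell\geq1$. Lemma~\ref{lem:tail} now gives
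$$\sum_{m,m'}d_{m'm}\Big((1-\mu)(\sigma\cdot\mathbf b_m)\sigma_\omega+(1+\mu)\sigma_\omega(\sigma\cdot\mathbf b_m)\Big)\Omega_{\vk'm'}=0.$$

\subsubsection*{$\bullet$ The angular equation}
We have $\omega\cdot\mathbf b_m=-(\ell+1)Y_m$ and $\omega\times\mathbf b_m=iLY_m$, so the matrix in the parenthesis is $-2((\ell+1)Y_m+\mu\,\sigma\cdot LY_m)$. Since $L_iY_m=-(L_i\Omega_{\vk m})^\dagger\xi$ and $\xi$ is arbitrary, we obtain the identity between $2\times2$ matrices
$$\sum_{m,m'}d_{m'm}\Big((\ell+1)\Omega_{\vk'm'}\Omega_{\vk m}^\dagger-\mu\sum_{i=1}^3\sigma_i\Omega_{\vk'm'}(L_i\Omega_{\vk m})^\dagger\Big)=0.$$
We take its trace, and then its trace against $\sigma_\omega$. Using $\omega\cdot L=0$ in the second case, we find
\begin{align*}
\big(\ell+1+\mu(\vk+1)\big)\sum_{m,m'}d_{m'm}\Omega_{\vk m}^\dagger\Omega_{\vk'm'}&=0,\\
\big(\ell+1-\mu(\vk+1)\big)\sum_{m,m'}d_{m'm}\Omega_{\vk m}^\dagger\sigma_\omega\Omega_{\vk'm'}&=0.
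\end{align*}
Both prefactors are positive, because $|\vk+1|\leq\ell+1$ and $\mu<1$. Evaluating at the north pole gives
\begin{equation}
d_{\frac12,\frac12}=d_{-\frac12,-\frac12}=0.
\label{eq:pole}
\end{equation}

The same argument applies to all the rotations of $\delta$. Hence~\eqref{eq:pole} holds on the linear span of the rotations of $d$, which is a nonzero $SU(2)$-invariant space of matrices. An irreducible subspace of it has integer spin. It therefore contains a nonzero vector of weight zero, that is, a diagonal matrix ${\rm diag}(q_m)$. This matrix is an eigenvector of the Casimir operator $\sum_i[J_i,[J_i,\cdot\,]]$, with $J_i$ the matrices of spin $j$. Explicitly,
$$b_m(q_m-q_{m+1})+b_{m-1}(q_m-q_{m-1})={\rm const}\cdot q_m,\qquad b_m=j(j+1)-m(m+1).$$
We have $b_m>0$ for $-j\leq m<j$. This recursion and $q_{\pm1/2}=0$ force $q\equiv0$. The contradiction proves~\eqref{eq:claim}.

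\subsubsection*{$\bullet$ The $s$ shell}
Let now $\delta\in\cK$ be self-adjoint and traceless, and suppose that $\delta\neq0$. By~\eqref{eq:claim}, $F$ contains the block $F_{-1}=\{[y_{-1},\xi]:\xi\in\C^2\}$ and $\delta$ acts only on it, through a traceless matrix $d$ applied to $\xi$. Then $\rho_\delta=0$, and $W_\delta\psi_\xi$ is a nonzero multiple of
$$G=U\,[y_{-1},d\xi],\qquad U=(r^{-2}\varrho)\ast|x|^{-1},\qquad\varrho=y_{-1}\cdot y_0.$$
Choose $\xi$ with $d\xi\neq0$. Since $\int_0^\infty\varrho=0$, Newton's theorem gives
$$U(r)=4\pi\int_r^\infty\Big(\frac1t-\frac1r\Big)\varrho(t)\,dt\sim-\frac{4\pi\varrho(r)}{(k+\kappa)^2r^2}.$$
By~\eqref{eq:tail}, $\varrho$ behaves like a nonzero multiple of $r^{\eta+s}e^{-(k+\kappa)r}$. Thus $G$ has the behavior described in Lemma~\ref{lem:tail}, with $K=2k+\kappa$, $a=2\eta+s-2>0$ and $G_\infty$ a nonzero multiple of $(\sqrt{1+\mu}\,d\xi,\ i\sqrt{1-\mu}\,\sigma_\omega d\xi)$.

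If $K\leq1$, Lemmas~\ref{lem:vanish} and~\ref{lem:tail} give $(1+E_K)(1+\mu)=(1-E_K)(1-\mu)$. This means $E_K=-\mu$, that is, $K=k$, which is false. If $K>1$, Lemma~\ref{lem:vanish} at $E=\lambda_1$ gives $\pscal{\psi_{d\xi},G}=0$. But this scalar product is a positive multiple of the Coulomb energy of $r^{-2}\varrho$, which is not zero. Hence $\delta=0$.\qed

\subsection{Smooth nuclei}

We verify (A) and (B) in case (b). As $r_0\to0$, the difference between the smooth potential and $\kappa/|x|$ tends to zero in $L^2$. Since $\kappa<1/2$, the inverses of the Dirac operators are uniformly bounded from $\gH$ to $H^1\subset L^4$. They therefore converge in norm. It follows that $P_0^-$ converges strongly, and that the spectral projections on each cluster of eigenvalues converge in norm. The eigenfunctions are bounded in $H^1$.

Suppose that (A) fails along a sequence $r_0\to0$. A limit of the corresponding projections satisfies~\eqref{eq:p} for the point nucleus and is rotation invariant, which is excluded. Suppose that (B) fails, for operators of norm one. After extraction they converge to a traceless $\delta\neq0$ on the valence shell of the point nucleus. The functions $W_\delta\psi$ pass to the limit in $L^2$, since the orbitals converge in $L^q$ for $2\leq q<6$. This contradicts Proposition~\ref{prop:point}.\qed

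\section{The non-relativistic regime}\label{sec:NR}

In this section we use atomic units. The commutator of the previous section now appears through the operator
$$(\cF_\delta u)(x):=-i\int_{\R^3}\Big(\alp\cdot\nabla_x\frac1{|x-y|}\Big)\big(\rho_\delta(y)u(x)-\delta(x,y)u(y)\big)\,dy.$$
It is bounded on $\gH$ when $\delta$ has finite kinetic energy, by Hardy's inequality, and $S\cF_\delta S^{-1}=\cF_{\delta_S}$ for $S\in\cG$. For $\delta=|v\rangle\langle v'|$, the Hardy-Littlewood-Sobolev inequality shows that $\cF_\delta u\in L^2$ depends continuously on $u,v,v'\in L^3\cap L^4$. If these functions have only upper components, then $\cF_\delta u$ has only lower components.

\begin{lemma}[Negative components for large $c$]\label{lem:NR}
Let $H^c=h^c+B^c$, where the $B^c$ are self-adjoint and uniformly bounded. Let $P^c=\1(H^c<0)$ and $\epsilon^c=c^2+O(1)$. Then
$$\cR^c:=c^2(\epsilon^c-H^c)^{-1}P^c\longrightarrow\frac{1-\beta}4$$
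strongly. Let $\delta^c=|v\rangle\langle v'|$, where $u,v,v'$ are bounded in $H^1$ and $(h^c-c^2)u$, $(h^c-c^2)v$ are bounded in $L^2$. Then
\begin{equation}
P^cW_{\delta^c}u=-c^{-1}\cR^c\cF_{\delta^c}u+O(c^{-2})
\label{eq:NR}
\end{equation}
in $L^2$, with an error depending only on these bounds.
\end{lemma}

\begin{proof}
We have $c^{-2}H^cf\to\beta f$ for all $f\in H^1$, hence convergence in the strong resolvent sense. The first claim follows because $0\notin\sigma(\beta)$. Next, $W_{\delta^c}u$ is the difference of two terms $Uf$, where $f\in\{u,v\}$ and $U$ is bounded in $W^{1,\infty}$ by Hardy's inequality. For each of them,
$$(H^c-\epsilon^c)Uf=-ic(\alp\cdot\nabla U)f+U(h^c-\epsilon^c)f+B^cUf.$$
Thus $(H^c-\epsilon^c)W_{\delta^c}u=c\,\cF_{\delta^c}u+O(1)$. We apply $\cR^c$ to this identity.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:weak} in case (c)}

Condition (A) holds since $N$ is odd. Let $\varphi_1>0$ and $\varphi_m$ be the first and the $m$th real eigenfunctions of the Schr\"odinger operator. A normalized eigenfunction of $h^c$ with eigenvalue $\lambda\in(0,c^2)$ satisfies
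$$\Big|\big(c^4+c^2\norm{\nabla u}^2\big)^{\frac12}-\lambda\Big|\leq2Z\norm{\nabla u},$$
by Hardy's inequality. Hence $\norm{\nabla u}\leq C$ and $\lambda\geq c^2-C$. By the norm resolvent convergence in the non-relativistic limit~\cite[Ch.~6]{Thaller}, $F$ has dimension two for large $c$ and converges to $\varphi_m\C^2\oplus0$. The lowest eigenspace converges to $\varphi_1\C^2\oplus0$.

Assume that (B) fails along a sequence $c\to\infty$, for operators of norm one. After extraction they converge to $\delta=|\varphi_m\rangle\langle\varphi_m|\otimes d$, with $d\neq0$ a traceless $2\times2$ matrix. Lemma~\ref{lem:NR} with $B^c=0$ gives $\cF_\delta(\varphi_1\xi,0)=0$ for all $\xi\in\C^2$. Since $\rho_\delta=0$, this reads
$$\varphi_m\,(\sigma\cdot\nabla U)\,d\xi=0,\qquad U=(\varphi_m\varphi_1)\ast|x|^{-1}.$$
The function $U$ is real, so $\nabla U=0$ almost everywhere on $\{\varphi_m\neq0\}$. Then $-\Delta U=4\pi\varphi_m\varphi_1$ also vanishes almost everywhere on this set, which is absurd. This completes the proof of Theorem~\ref{thm:weak}.\qed

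\subsection{Proof of Theorem~\ref{thm:strong}}

We argue by contradiction. Assume that along a subsequence there are averages $g^c=\int\gamma_S^c\,d\gm^c(S)$ with
$$e(P_{g^c}^+)\geq\cE(\gamma^c)-o(c^{-4}).$$
We may assume that $\gm^c$ converges weakly to a probability measure $\gm$. Let $g=\int\gamma_S\,d\gm(S)$.

\subsubsection*{$\bullet$ The limiting equation}
In the units of Section~\ref{sec:cost}, we have $\alpha=1/c$ and $c_0\geq1/2$, and the $X$ norms of $\gamma^c$ and $g^c$ are bounded. Proposition~\ref{prop:cost} thus applies to each admissible state $\gamma_S^c$ and to $P=P_{g^c}^+$. Back in atomic units, it gives
$$c^2\tr(P_{g^c}^-\gamma_S^c)=o(c^{-4})\qquad\text{for every }S\in\cG.$$
Let $\delta^c=g^c-\gamma_S^c$. From~\eqref{eq:ES} we get $(h_{g^c}-\epsilon_i^c)Su_i^c=W_{\delta^c}Su_i^c$. We use Lemma~\ref{lem:NR} with $B^c=W_{g^c}$ and $\epsilon^c=\epsilon_i^c$. By linearity, \eqref{eq:NR} extends to averages of rank one operators, and we find
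$$c^3P_{g^c}^-Su_i^c=(\cR^c)^2\cF_{\delta^c}Su_i^c+O(c^{-1})\longrightarrow\frac14\cF_{g-\gamma_S}Su_i.$$
Consequently,
\begin{equation}
\cF_{\gamma_S-g}\,\gamma_S=0\qquad\text{for every }S\in\cG.
\label{eq:limit}
\end{equation}

\subsubsection*{$\bullet$ A virial identity}
Let $\mathbf a_R(x)=x/\max(1,|x|/R)$, a bounded and $1$-Lipschitz vector field. Let $\delta$ be the difference of two states of finite kinetic energy. The matrix $\rho_\delta(y)\delta(x,x)-\delta(x,y)\delta(y,x)$ is Hermitian. For a Hermitian matrix $M$ and real vectors $\mathbf a,\mathbf b$, we have ${\rm Re}\tr((\alp\cdot\mathbf a)(\alp\cdot\mathbf b)M)=\mathbf a\cdot\mathbf b\,\tr M$. After symmetrizing in $x$ and $y$, we obtain
\begin{multline*}
{\rm Re}\tr\big(i\alp\cdot\mathbf a_R\,\cF_\delta\,\delta\big)\\
=-\frac12\iint\frac{(\mathbf a_R(x)-\mathbf a_R(y))\cdot(x-y)}{|x-y|^3}\Big(\rho_\delta(x)\rho_\delta(y)-|\delta(x,y)|^2\Big)dx\,dy.
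\end{multline*}
All the integrals converge absolutely, by Hardy's inequality. By dominated convergence,
\begin{equation}
\lim_{R\to\infty}{\rm Re}\tr\big(i\alp\cdot\mathbf a_R\,\cF_\delta\,\delta\big)=-\cW(\delta).
\label{eq:virial}
\end{equation}

\subsubsection*{$\bullet$ Conclusion}
Since $\int\cF_{\gamma_S-g}\,d\gm(S)=0$, integrating~\eqref{eq:limit} gives
$$\int\cF_{\gamma_S-g}(\gamma_S-g)\,d\gm(S)=0.$$
By~\eqref{eq:virial} and dominated convergence in $S$, we deduce that $\int\cW(\gamma_S-g)\,d\gm(S)=0$. The quadratic part of $\cE^{\rm HF}$ is $\cW$, so
$$\cE^{\rm HF}(g)=\int\cE^{\rm HF}(\gamma_S)\,d\gm(S)-\int\cW(\gamma_S-g)\,d\gm(S)=\cE^{\rm HF}(\gamma).$$
By Lieb's variational principle~\cite{Lieb-81}, $\gamma$ minimizes $\cE^{\rm HF}$ among all mixed states of trace $N$. So does $g$, which is then a projection by~\eqref{eq:Bach}. Projections are extreme points, hence $g=\gamma_{S_0}$ for some $S_0\in\cG$. Replacing $\gamma$ by $\gamma_{S_0}$, we may assume that $g=\gamma$.

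Now choose $S$ such that $\delta=\gamma_S-\gamma\neq0$. Equation~\eqref{eq:limit} says that $\cF_\delta\gamma_S=0$. The same equation for $S^{-1}$, conjugated by $S$, says that $\cF_\delta\gamma=0$. Thus $\cF_\delta\delta=0$, and $\cW(\delta)=0$ by~\eqref{eq:virial}. It follows that
$$\cE^{\rm HF}\Big(\frac{\gamma+\gamma_S}2\Big)=\cE^{\rm HF}(\gamma)-\frac14\cW(\delta)=\cE^{\rm HF}(\gamma).$$
We have found a minimizer which is not a projection, in contradiction with~\eqref{eq:Bach}. The theorem is proved.\qed

\end{document}
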